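# Differential Constraints in Chaotic Flows: Finite-time Bounds and Exact Rates in the Mean

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite-time Lyapunov exponents and characteristic directions of a chaotic flow obey differential constraints, whose residuals decay exponentially along typical trajectories. We prove a bound on each residual that holds along every trajectory, for flows and maps in any dimension and metric, and depends only on the history of the exponents. For incompressible flows with nondegenerate random stirring the bound is sharp, and yields the exact exponential rate of every moment of order $0<p<2$. In two dimensions the constraint converges exponentially in $L^p$ if and only if $p<2/3$, and the mean size of its residual grows exponentially. In $n$ dimensions the divergence constraint converges for $p<n/(n+1)$. In three dimensions the Type II constraint converges for $p<6/5$.

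## 1 Introduction

At infinite time, the stretching produced by a chaotic flow is summarised by a few numbers, the Lyapunov exponents [1]. At finite time it is described by fields: each initial point has its own finite-time Lyapunov exponents (FTLEs) and characteristic directions [2]. The derivatives of these fields with respect to the initial point, called Lagrangian derivatives, appear whenever a transport equation is written in coordinates that move with the fluid.

These derivatives are not independent. Tang and Boozer [3] and Giona and Adrover [4] found that in two dimensions one combination of them tends to zero. Thiffeault and Boozer [5] found further constraints in three dimensions. Thiffeault [6,7] then derived two families, Types I and II, in any dimension and metric. He wrote each residual as a function of the final coefficients of expansion, times a factor argued to be non-exponential on a generic trajectory. On the rigorous side, Luzzatto, Veconi and War [8] estimated the variation of the characteristic directions of surface maps along quasi-hyperbolic orbits. Hammerlindl's integrability criterion for smooth invariant distributions [9] is a relative of Type II.

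These results follow individual, well-behaved trajectories. Applications such as the reduction of the advection–diffusion equation [10] use a constraint throughout a region, and a region contains rare trajectories on which the "non-exponential" factor is exponentially large. It has therefore been unclear whether the residuals are small as fields.

We settle this question in two stages. First, we bound each residual by an explicit functional of the whole history of the FTLEs (Theorem 1). No hyperbolicity, ergodicity or convergence of the exponents is assumed. Second, for randomly stirred incompressible flows on a compact manifold, we show that this functional gives the exact rate of the moments of every constraint (Theorem 2). For Type I the rate has a closed form (Theorem 3). The answer can differ in sign from the rate on typical trajectories: in two dimensions the residual decays at almost every point while its mean diverges.

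The paper is arranged as follows. Section 2 describes the systems considered. Section 3 compares two moving frames and collects the facts we need about moment exponents. Section 4 derives the bound along a single trajectory. The main results, on convergence in the mean, are in Section 5. Section 6 relates them to earlier work on curvature, and Section 7 discusses their scope. Three auxiliary facts are proved in the Appendix.

## 2 Flows and Maps on a Curved Space

We first fix notation for a general system, and then describe the random flows for which exact rates will be obtained.

### 2.1 The Jacobian and the Hessian

Let $\mathcal U$ be a manifold of dimension $n\ge2$ with a Riemannian metric, which may depend on time. Let $\varphi^t=f_t\circ\cdots\circ f_1$, $t\ge2$, be a composition of $C^2$ diffeomorphisms. For a flow, $f_j$ advances the fluid from time $j-1$ to time $j$.

Along the trajectory of a point $a$, put $A_j=df_j$ and $B_j=A_j^{-1}\nabla df_j$. Norms and the covariant Hessian $\nabla df_j$ use the metrics at times $j-1$ and $j$. Our standing assumption is

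$$\|A_j\|,\ \|A_j^{-1}\|,\ \|B_j\|\le K. \tag{2.1}$$

The Jacobian of $\varphi^t$ is $M_t=A_t\cdots A_1$. By the chain rule, its Hessian, pulled back to $a$, is the symmetric tensor

$$k:=M_t^{-1}\nabla d\varphi^t=\sum_{s=0}^{t-1}M_s^{-1}B_{s+1}(M_s\,\cdot\,,M_s\,\cdot\,). \tag{2.2}$$

The symbols $\lesssim$ and $\asymp$ hide constants independent of $a$, $s$, $t$ and the realisation. The letter $N$ denotes an exponent that depends only on $n$ and on the order $p$ of a moment, and may change from line to line.

### 2.2 Random Stirring

By a *randomly stirred flow* we mean a system with the following three properties, for some $c>0$. Write $\Omega_c$ for the set of unimodular linear maps with $\|A^{\pm1}\|\le e^c$.

* **(R1)** $\mathcal U$ is compact, connected and oriented, with a fixed metric. The $f_j$ are independent and identically distributed, preserve the volume form, and satisfy (2.1) everywhere. In particular $\det A_j=1$ and $B_j$ is trace-free.
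* **(R2)** At every $x$, the law of $(f(x),A)$ has density at most $1/c$ with respect to volume $\times$ Haar measure.
* **(R3)** At every $x$, the law of $(f(x),A,B)$ is at least $c$ times volume $\times$ Haar $\times$ Lebesgue measure on $\mathcal U\times\Omega_c\times\{\|B\|\le c\}$. Here $B$ ranges over symmetric trace-free tensors.

No isotropy, homogeneity or Gaussian statistics is required. Appendix A.3 shows that these conditions hold on any such manifold when finitely many suitable velocity modes are driven with random amplitudes.

## 3 Singular and Triangular Frames

The constraints are stated in the singular frame of $M_t$, but a triangular frame is easier to follow in time. In this section we pass from one to the other.

### 3.1 The Singular Frame

The singular values $\Lambda_1(r)\ge\dots\ge\Lambda_n(r)$ of $M_r$ are the coefficients of expansion. Its orthonormal right singular vectors $\hat e_\sigma(r)$ are the characteristic directions. When the argument is omitted, $r=t$.

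Put $H_\sigma(r)=\log\Lambda_\sigma(r)$, so that the FTLEs are $H_\sigma(r)/r$. Functions of integer time are interpolated linearly. We call a vector *ordered* if its components are nonincreasing, and a path ordered if all its values are. The path $H$ is ordered.

### 3.2 The Triangular Frame

Choose an orthonormal frame $F_0$ at $a$, regarded as an isometry from $\mathbb R^n$ with standard basis $\epsilon_\sigma$. Gram–Schmidt orthonormalisation gives $A_jF_{j-1}=F_jR_j$, with $R_j$ upper triangular and positive on the diagonal. Write

$$T_{st}=R_t\cdots R_{s+1},\qquad T_{0t}=e^{h(t)}Z_t ,$$

where $e^{h(t)}$ is diagonal with entries $e^{h_\sigma(t)}$, and $Z_t$ is unit upper triangular.

**Lemma 1.** *For given $A_1,\dots,A_t$, at least half of all frames $F_0$ satisfy*

$$\max_{r\le t}|h(r)-H(r)|\le N\log t+O(1),\qquad \|Z_t^{\pm1}\|\lesssim t^N .$$

*Proof.* The number $e^{h_1(r)+\dots+h_j(r)}$ is the volume spanned by the images of the first $j$ frame vectors. It lies between $|d|\,\Lambda_1(r)\cdots\Lambda_j(r)$ and $\Lambda_1(r)\cdots\Lambda_j(r)$. Here $d$ is the determinant of the inner products of those frame vectors with $\hat e_1(r),\dots,\hat e_j(r)$.

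For a uniformly random frame, $|d|$ has the law of $|\det G_1|/\det(G^TG)^{1/2}$, where $G$ is an $n\times j$ Gaussian matrix and $G_1$ is its top square block. Since $|\det G_1|$ is a product of independent chi variables, it has negative moments of all orders below one. Hölder's inequality gives $\mathbb E|d|^{-1/2}<\infty$. A union bound over $j$ and $r$ shows that all these determinants are $\gtrsim t^{-2}$ for half of the frames. This proves the first claim.

The entry $(Z_t)_{ij}$ is an $i\times i$ minor of $T_{0t}$ divided by the leading $i\times i$ minor. The numerator is at most $\Lambda_1\cdots\Lambda_i$, so $|(Z_t)_{ij}|\lesssim t^2$. The inverse of $Z_t$ is polynomial in these entries. ∎

For a path $\xi:[0,T]\to\mathbb R^n$ with gaps $\Delta_j=\xi_j-\xi_{j+1}$, define

$$\begin{aligned}
\mathcal P_\sigma[\xi](s)&=\max_{s\le r_1\le\dots\le r_{\sigma-1}\le T}\Big\{\xi_1(s)-\sum_{j=1}^{\sigma-1}\Delta_j(r_j)\Big\},\\
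\mathcal Q_\sigma[\xi](s)&=\max_{s\le r_{n-1}\le\dots\le r_\sigma\le T}\Big\{-\xi_n(s)-\sum_{j=\sigma}^{n-1}\Delta_j(r_j)\Big\}.
\end{aligned}\tag{3.1}$$

Let an index $i(r)$ step up from $j$ to $j+1$ at time $r_j$. Then the first expression in braces equals $\xi_\sigma(T)-\int_s^T\dot\xi_{i(r)}\,dr$. If instead the index steps down from $j+1$ to $j$ at $r_j$, the second equals $-\xi_\sigma(T)+\int_s^T\dot\xi_{i(r)}\,dr$. Last-passage functionals of this kind are familiar from products of triangular matrices; see Biane, Bougerol and O'Connell [11].

Now expand an entry of $T_{st}^{-1}=R_{s+1}^{-1}\cdots R_t^{-1}$, or of $T_{st}$, as a sum over index sequences. Triangularity makes each sequence monotone, so there are $\lesssim t^{n-1}$ terms. Each has at most $n-1$ off-diagonal factors, all bounded. The diagonal factors produce the integrals above, up to $O(1)$. With $T=t$ we obtain

$$e^{h_\sigma(t)}|T_{st}^{-1}\epsilon_\sigma|\lesssim t^Ne^{\mathcal P_\sigma[h](s)},\qquad e^{-h_\sigma(t)}|T_{st}^{T}\epsilon_\sigma|\lesssim t^Ne^{\mathcal Q_\sigma[h](s)} . \tag{3.2}$$

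### 3.3 Moment Exponents

For a randomly stirred flow, $F_j$ is a Markov chain on the bundle of oriented frames. Weight one step by $e^{\langle q,\log\operatorname{diag}R\rangle}$. By (R2) and (R3), the resulting kernel is bounded above and below by positive constants, and it is entire in $q$. The Perron–Frobenius–Jentzsch theorem gives a simple leading eigenvalue $e^{L(q)}$, with $L$ convex and real-analytic, and

$$\mathbb E\,e^{\langle q,h(t)\rangle}\asymp e^{tL(q)}\quad\text{uniformly in }F_0 . \tag{3.3}$$

We have $L(0)=0$, and $L$ is unchanged by adding a multiple of $(1,\dots,1)$ to $q$. On the plane $\sum q_\sigma=0$, (R3) gives $L(q)\to\infty$ as $|q|\to\infty$. Being analytic, $L$ is then strictly convex on that plane.

Let $\rho_\sigma=(n+1)/2-\sigma$. Harish-Chandra's theorem on spherical functions [12, Ch. IV, Thm 4.3] states that, for fixed $M_t$, the average of $e^{\langle\theta-\rho,h(t)\rangle}$ over $F_0$ is a symmetric function of $\theta_1,\dots,\theta_n$. Hence, by (3.3),

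$$L(\theta-\rho)\ \text{ is symmetric in the components of }\theta . \tag{3.4}$$

Such symmetries of moment exponents are known; see, for example, [13]. In particular $L(\pi\rho-\rho)=0$ for every permutation $\pi$. Taking $\pi$ to be an adjacent transposition, strict convexity shows that the Lyapunov exponents $\lambda=\nabla L(0)$ satisfy $\lambda_1>\dots>\lambda_n$.

Let $I(x)=\sup_q\{\langle q,x\rangle-L(q)\}$. It is nonnegative and vanishes only at $\lambda$. By (3.4),

$$I(x)+\langle\rho,x\rangle\ \text{ is symmetric},\qquad I(x)\ge\max_\pi\langle\pi\rho-\rho,x\rangle=\sum_{i<j}(x_j-x_i)_+ . \tag{3.5}$$

Finally, the paths $\xi^t(r)=h(rt)/t$, $0\le r\le1$, obey a large deviation principle in the uniform norm, uniformly in $F_0$. The rate is $\int_0^1I(\dot\xi)\,dr$. Indeed, (3.3) and the Markov property allow the Gärtner–Ellis theorem to be applied to the increments over any finite partition. The paths are uniformly Lipschitz, so the principle extends to whole paths as in the proof of Mogulskii's theorem [14, §§2.3, 5.1]. (For large deviations of the singular values at a single time, see Sert [15].)

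## 4 Lagrangian Derivatives

We now express the residuals through the Hessian and bound them. Only (2.1) is assumed in this section.

### 4.1 The Residuals

Suppose the $\Lambda_\sigma$ are distinct at time $t$. Following [6], define

$$\Psi_{\kappa\nu}=\hat e_\kappa\cdot\nabla\log\Lambda_\nu,\qquad \Theta_{\kappa\mu\nu}=\langle\hat e_\mu,\nabla_{\hat e_\kappa}\hat e_\nu\rangle .$$

Inner products and derivatives use the metric at time zero. The convention of [6] corresponds to taking that metric Euclidean in a chart. The residuals of the two types of constraint are

$$\begin{aligned}
\text{Type I:}\quad& C_{\kappa\mu\kappa}=\Theta_{\kappa\kappa\mu}+\Psi_{\mu\kappa},&&\kappa<\mu,\\
\text{Type II:}\quad& C_{\kappa\mu\nu}=\Theta_{\mu\nu\kappa}-\Theta_{\nu\mu\kappa},&&\kappa<\mu<\nu .
\end{aligned}$$

We treat both as $C=C_{\kappa\mu\nu}$, where $\kappa<\mu$ and either $\nu=\kappa$ or $\nu>\mu$.

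Let $k^\sigma_{\mu\nu}=\langle\hat e_\sigma,k(\hat e_\mu,\hat e_\nu)\rangle$, and let $g$ be the pull-back by $\varphi^t$ of the metric at time $t$. Then $(\nabla_\kappa g)_{\mu\nu}=\Lambda_\mu^2k^\mu_{\kappa\nu}+\Lambda_\nu^2k^\nu_{\kappa\mu}$. Differentiating $g(\hat e_\mu,\hat e_\nu)=\Lambda_\mu^2\delta_{\mu\nu}$ gives

$$\Psi_{\kappa\nu}=k^\nu_{\kappa\nu},\qquad \Theta_{\kappa\mu\nu}=\frac{\Lambda_\mu^2k^\mu_{\kappa\nu}+\Lambda_\nu^2k^\nu_{\kappa\mu}}{\Lambda_\nu^2-\Lambda_\mu^2}\quad(\mu\ne\nu).$$

Put $\gamma_{\kappa\mu}=\Lambda_\mu/\Lambda_\kappa$ and $b_{\kappa\mu}=\gamma_{\kappa\mu}^2/(1-\gamma_{\kappa\mu}^2)$. Substitution yields the exact identities

$$\begin{aligned}
C_{\kappa\mu\kappa}&=-b_{\kappa\mu}\big(k^\mu_{\kappa\kappa}+k^\kappa_{\kappa\mu}\big),\\
C_{\kappa\mu\nu}&=-b_{\kappa\mu}\big(k^\mu_{\kappa\nu}+k^\kappa_{\mu\nu}\big)+b_{\kappa\nu}\big(k^\nu_{\kappa\mu}+k^\kappa_{\mu\nu}\big)\qquad(\nu>\mu).
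\end{aligned}\tag{4.1}$$

### 4.2 A Bound Along Every Trajectory

For $0\le s\le t$, introduce the envelopes

$$\begin{aligned}
P_\sigma(s)&=\max\{|M_sv|:\ |v|\le1,\ |M_tv|\le\Lambda_\sigma\},\\
Q_\sigma(s)&=\max\{|M_s^{-T}w|:\ |w|\le1,\ |M_t^{-T}w|\le\Lambda_\sigma^{-1}\}.
\end{aligned}$$

Expanding $v$ and $w$ in the singular frame gives

$$P_\sigma\asymp\max_\tau\min\!\Big(1,\frac{\Lambda_\sigma}{\Lambda_\tau}\Big)|M_s\hat e_\tau|,\qquad Q_\sigma\asymp\max_\tau\min\!\Big(1,\frac{\Lambda_\tau}{\Lambda_\sigma}\Big)|M_s^{-T}\hat e_\tau| . \tag{4.2}$$

For $\sigma<\tau$, inclusion and rescaling of the admissible sets give

$$P_\tau\le P_\sigma\le\frac{\Lambda_\sigma}{\Lambda_\tau}P_\tau,\qquad Q_\sigma\le Q_\tau\le\frac{\Lambda_\sigma}{\Lambda_\tau}Q_\sigma . \tag{4.3}$$

By (2.2), $|k^\sigma_{\tau\tau'}|\lesssim\sum_sQ_\sigma P_\tau P_{\tau'}$. For Type II we also have $b_{\kappa\nu}\le(\Lambda_\nu/\Lambda_\mu)^2b_{\kappa\mu}$. With (4.3), every term in (4.1) is therefore controlled by the bound for $b_{\kappa\mu}k^\mu_{\kappa\nu}$:

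$$|C|\lesssim\frac1{1-\gamma_{\kappa\mu}^2}\sum_{s=0}^{t-1}D_s,\qquad D_s:=\gamma_{\kappa\mu}^2\,P_\kappa(s)P_\nu(s)Q_\mu(s). \tag{4.4}$$

The corresponding functional of a path on $[0,T]$ is

$$W[\xi]=2\xi_\mu(T)-2\xi_\kappa(T)+\max_{0\le s\le T}\big\{\mathcal P_\kappa[\xi](s)+\mathcal P_\nu[\xi](s)+\mathcal Q_\mu[\xi](s)\big\}. \tag{4.5}$$

It is Lipschitz in the uniform norm and positively homogeneous.

**Theorem 1.** *On every trajectory satisfying (2.1), at every time $t\ge2$ at which the singular values are distinct,*

$$D_s\lesssim t^Ne^{W[H]},\qquad |C_{\kappa\mu\nu}|\lesssim\frac{t^N}{1-\gamma_{\kappa\mu}^2}\,e^{W[H]} .$$

*The constants depend only on $n$ and $K$.*

*Proof.* Take a frame as in Lemma 1. For $v$ admissible in $P_\sigma$, let $z=T_{0t}F_0^{-1}v$. Then $|z|\le\Lambda_\sigma$. Since $z=e^{h(t)}Z_tF_0^{-1}v$, also $|z_\tau|\lesssim t^N\Lambda_\tau$. Because $|M_sv|=|T_{st}^{-1}z|$, (3.2) gives

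$$P_\sigma(s)\lesssim t^N\max_\tau\min(1,\Lambda_\sigma/\Lambda_\tau)\,e^{\mathcal P_\tau[H](s)} .$$

For $\tau>\sigma$ we have $\mathcal P_\tau\le\mathcal P_\sigma$, since the gaps of $H$ are nonnegative. For $\tau<\sigma$, putting the additional steps at time $t$ shows that $\mathcal P_\tau-H_\tau(t)+H_\sigma(t)\le\mathcal P_\sigma$. Thus $P_\sigma\lesssim t^Ne^{\mathcal P_\sigma[H]}$.

For $w$ admissible in $Q_\sigma$, let $z=T_{0t}^{-T}F_0^{-1}w$. Then $|z_\tau|\lesssim t^N/\max(\Lambda_\sigma,\Lambda_\tau)$ and $|M_s^{-T}w|=|T_{st}^Tz|$. The same two comparisons, with the order of the indices reversed, give $Q_\sigma\lesssim t^Ne^{\mathcal Q_\sigma[H]}$. Now apply (4.4). ∎

On a straight ordered history $\xi(r)=r\lambda$, we have $\mathcal P_\sigma=s\lambda_\sigma=-\mathcal Q_\sigma$. Then $W/T$ equals

$$\chi=\max\{2(\lambda_\mu-\lambda_\kappa),\ \lambda_\mu+\lambda_\nu-\lambda_\kappa\}. \tag{4.6}$$

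This is the rate given in [6] for both types. Histories that are not straight can give a much larger value.

## 5 Constraints in the Mean

From now on the flow is randomly stirred. We first find the exact rate for all the constraints, and then evaluate it for each type.

### 5.1 The Exact Rate

**Theorem 2.** *For every Type I or Type II residual and every $0<p<2$, uniformly in $a$,*

$$\lim_{t\to\infty}\frac1t\log\mathbb E\,|C|^p=\Gamma(p):=\max_\xi\Big\{pW[\xi]-\int_0^1I(\dot\xi)\,dr\Big\}. \tag{5.1}$$

*The maximum is over ordered, absolutely continuous paths on $[0,1]$ with $\xi(0)=0$.*

*Proof of the upper bound.* Condition on $f_1,\dots,f_{t-1}$. By Appendix A.2, the singular values at time $t$ are almost surely distinct, and $(1-\gamma_{\kappa\mu}^2)^{-p}$ has bounded conditional mean for $p<2$. Changing the final time from $t$ to $t-1$ changes $D_s$ by a bounded factor. Hence

$$\mathbb E|C|^p\lesssim t^N\sum_{s<t}\mathbb E\,D_s^p . \tag{5.2}$$

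By Theorem 1 it remains to estimate $\mathbb E\,e^{pW[H]}$. Choose $F_0$ uniformly at random. With conditional probability at least $1/2$, $h$ is within $O(\log t)$ of the ordered path $H$. So, for any $\eta>0$ and large $t$,

$$\mathbb E\,e^{pW[H]}\lesssim t^N\,\mathbb E\big[e^{ptW[\xi^t]};\ \text{all gaps of }\xi^t\text{ are}\ge-\eta\big].$$

Apply Varadhan's upper bound on this closed set [14, §4.3], and let $\eta\to0$. The paths of finite cost lie in a compact set, so the resulting bounds decrease to $\Gamma(p)$.

*Proof of the lower bound, first step.* We rule out cancellation in (4.1). Fix $1\le s\le t-2$. We claim that

$$\mathbb E|C|^p\gtrsim\mathbb E^*D_s^p . \tag{5.3}$$

Under $\mathbb E^*$, at steps $1$, $s+1$ and $t$ the new position is uniform and the Jacobian is Haar distributed on $\Omega_{c/2}$. The other steps are unchanged.

At the cost of a constant factor, draw those three steps from the measure in (R3). By (2.2) and (4.1), $C$ is an affine function of $B_{s+1}$. Let $J$ be its linear part, a functional on trace-free tensors that depends only on $M_s$ and $M_t$. Averaging over the ball $\|B_{s+1}\|\le c$ bounds the mean of $|C|^p$ below by a constant times $\|J\|^p$.

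Next, fix all positions and $A_2,\dots,A_{t-1}$. In the singular frame of $M_t$, define

$$y_{\sigma\tau}=\delta_{\sigma\tau}+\delta\,u_{\sigma\tau}\min(1,\Lambda_\tau/\Lambda_\sigma),\qquad |u_{\sigma\tau}|\le1,$$

where $\delta>0$ is a small constant, and put $Y=y/(\det y)^{1/n}$. Both $Y$ and $M_tYM_t^{-1}$ are within $O(\delta)$ of the identity. The substitution

$$(A_1,A_t)\mapsto\big(A_1Y,\ M_tY^{-1}M_t^{-1}A_t\big)$$

leaves $M_t$ unchanged, replaces $M_s$ by $M_sY$, and maps $\Omega_{c/2}^2$ into $\Omega_c^2$. It preserves Haar measure, because in the variables $(A_1,M_t)$ it is a right translation of $A_1$. We may therefore replace $\|J\|^p$ by the average over $u$ of $\|J_y\|^p$, where $J_y$ is $J$ computed with $M_sy$ in place of $M_s$. The normalisation of $y$ contributes only a bounded factor.

Since $(\det y)J_y$ is a polynomial in $u$ of bounded degree, Appendix A.1 shows that this average is $\gtrsim\sup_u\|J_y\|^p$.

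Restrict to $|u_{\sigma\tau}|\le1/2$ and multiply $y$ on the right by a diagonal matrix $d$ near the identity. The product is again of the allowed form. The contribution of $k^\sigma_{\tau\tau'}$ is multiplied by $d_\tau d_{\tau'}/d_\sigma$. These multipliers are distinct, hence linearly independent, for the different components of $k$ in (4.1). The supremum of $\|J_y\|$ thus controls the contribution of $k^\mu_{\kappa\nu}$ alone, which up to sign is

$$B\mapsto b_{\kappa\mu}\langle w,B(v_\kappa,v_\nu)\rangle,\qquad v_\sigma=M_sy\hat e_\sigma,\quad w=(M_sy)^{-T}\hat e_\mu .$$

As $\mu\ne\kappa,\nu$, the vector $w$ is orthogonal to $v_\kappa$ and $v_\nu$. The tensor $w\otimes(v_\kappa\otimes v_\nu+v_\nu\otimes v_\kappa)$ is therefore trace-free. Testing on it shows that this functional has norm $\gtrsim\gamma_{\kappa\mu}^2|v_\kappa||v_\nu||w|$.

Finally, $v_\sigma$ and $(\det y)w$ are polynomials in $u$. Their constant and linear coefficients include, up to constant factors, all the vectors in (4.2). By Appendix A.1, some $u$ with $|u_{\sigma\tau}|\le1/2$ gives $|v_\kappa|\gtrsim P_\kappa$, $|v_\nu|\gtrsim P_\nu$ and $|w|\gtrsim Q_\mu$ simultaneously. This proves (5.3).

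*Proof of the lower bound, second step.* Fix an ordered path $\xi$ of finite cost. Choose a time $\bar s$, and stepping times for the three functionals, that attain $W[\xi]$. Take $s=\bar st+O(1)$ with $1\le s\le t-2$.

Call the steps $1$, $s+1$ and $t$ *free*. For each chosen stepping time $r$, also make free a step in $[s+1,t]$ within $O(1)$ of $rt$, respecting the weak order of these times. The number of free steps is bounded.

By (R3), at a constant cost we may assume that at each free step the new frame is uniform, $R$ is uniform near the identity, and both are independent of each other and of the past. The blocks of ordinary steps are then independent of one another and of the free matrices $R$.

Fix $\eta>0$. Require that, within each block, the increments of $h$ stay within $\eta t$ of those of $t\xi(\cdot/t)$. By Section 3.3, this event has probability at least $\exp(-t\int I(\dot\xi)-o(t))$. On it, $h(r)=t\xi(r/t)+O(\eta t)$ for all $r$.

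Because $\xi$ is ordered, the second estimate in (3.2), taken from time zero, gives $\|Z_t^{\pm1}\|\le e^{O(\eta t)}$. Hence $H(t)=t\xi(1)+O(\eta t)$. The vectors $F_0Z_t^{-1}\epsilon_\sigma$ and $F_0Z_t^T\epsilon_\sigma$, multiplied by $e^{-O(\eta t)}$, are then admissible in $P_\sigma$ and $Q_\sigma$ respectively. Thus

$$P_\sigma(s)\ge e^{h_\sigma(t)-O(\eta t)}|T_{st}^{-1}\epsilon_\sigma|,\qquad Q_\sigma(s)\ge e^{-h_\sigma(t)-O(\eta t)}|T_{st}^T\epsilon_\sigma| .$$

With the blocks fixed, each entry of $T_{st}^{-1}$ is multilinear in the matrices $R^{-1}$ of the free steps. Consider the monomial that changes index at the chosen free steps, as prescribed by the stepping times. Its coefficient is exactly a product of diagonal entries of the inverse block products. After multiplication by $e^{h_\sigma(t)}$, this coefficient is $\exp(t\mathcal P_\sigma[\xi](\bar s)+O(\eta t))$. The same reasoning applies to $T_{st}$ and $\mathcal Q_\mu$.

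The monomials are linearly independent analytic functions of the free steps. By Appendix A.1, with conditional probability at least $1/2$ all three entries are at least a constant times these coefficients. Then $D_s\ge\exp(tW[\xi]-O(\eta t))$. Insert this in (5.3), let $\eta\to0$, and maximise over $\xi$. ∎

The function $\Gamma$ is convex, being a maximum of affine functions. The cost vanishes only on the straight path $r\lambda$, so compactness gives $\Gamma(p)/p\to\chi$ as $p\to0$. Hence every constraint with $\chi<0$ converges in some $L^p$. We shall also use the following consequence of convexity:

$$\chi<0\ \text{ and }\ \Gamma(p_0)\le0\quad\Longrightarrow\quad\Gamma(p)<0\ \text{ for }0<p<p_0 . \tag{5.4}$$

By uniformity in $a$, $\Gamma(p)$ is also the rate of $\mathbb E\int_{\mathcal U}|C|^p$. When it is negative, the Borel–Cantelli lemma shows that $\int_{\mathcal U}|C|^p$ decays at least at this rate in almost every realisation of the flow.

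### 5.2 Type I Constraints

For Type I, the maximum over paths reduces to a finite-dimensional problem. Let $\mathcal C$ be the convex cone generated by the vectors $\epsilon_j-\epsilon_{j+1}$.

**Theorem 3.** *For the residual $C_{\kappa\mu\kappa}$ and $0<p<2$,*

$$\Gamma(p)=\min_{m\in\mathcal C}\ \max\big\{L(p\epsilon_\mu+m),\ L\big(2p(\epsilon_\mu-\epsilon_\kappa)+m\big)\big\}. \tag{5.5}$$

*Proof.* Put $q=2p(\epsilon_\mu-\epsilon_\kappa)+m$ and $\beta=2\epsilon_\kappa-\epsilon_\mu$. The two arguments of $L$ in (5.5) are $q+p\beta$ and $q$.

For the upper bound, take any $m\in\mathcal C$. Since $\langle m,H(t)\rangle\ge0$,

$$D_s^p\le e^{\langle q,H(t)\rangle}(P_\kappa^2Q_\mu)^p .$$

Let $\pi$ list the indices with $\kappa$ first and $\mu$ last, and write $(\pi x)_i=x_{\pi(i)}$. Define a matrix $y$ with ones on the diagonal and

$$y_{\sigma\tau}=u_{\sigma\tau}\min(1,\Lambda_\tau/\Lambda_\sigma),\qquad |u_{\sigma\tau}|\le1,$$

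whenever $\sigma$ follows $\tau$ in the list. Its other entries vanish. Consider the frames $F_0$ that generate the same flag of subspaces as $y\hat e_{\pi(1)},\dots,y\hat e_{\pi(n)}$ for some $u$.

The entries of $y$ are coordinates on the flag manifold, in which the invariant density is comparable to one on bounded sets. These frames therefore have measure

$$\asymp\prod_{i<j}\min\big(1,\Lambda_{\pi(i)}/\Lambda_{\pi(j)}\big)=e^{\langle\rho,\,\pi H(t)-H(t)\rangle}.$$

Both $y$ and $M_tyM_t^{-1}$ are bounded with bounded inverse, so $h(t)=\pi H(t)+O(1)$ for these frames. Moreover,

$$e^{h_1(s)}\asymp|M_sy\hat e_\kappa|,\qquad e^{-h_n(s)}\asymp|M_s^{-T}y^{-T}\hat e_\mu| .$$

By (4.2) and Appendix A.1, these are $\gtrsim P_\kappa$ and $\gtrsim Q_\mu$ for at least half of all $u$. With $q'=\pi(q+\rho)-\rho$, it follows that

$$D_s^p\lesssim\int e^{\langle q',h(t)\rangle+p\langle\pi\beta,h(s)\rangle}\,dF_0 .$$

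By (3.3) and the Markov property, the expectation of the right side is $\asymp e^{sL(q'+p\pi\beta)+(t-s)L(q')}$. By (3.4) this equals $e^{sL(q+p\beta)+(t-s)L(q)}$. Now use (5.2).

For the lower bound, let $m$ attain the minimum in (5.5). Put $x=\nabla L(q+p\beta)$ and $x'=\nabla L(q)$. The optimality conditions give weights $\tau$ and $1-\tau$, supported on the terms that attain the maximum, such that $z=\tau x+(1-\tau)x'$ is ordered and $\langle m,z\rangle=0$.

Let $\zeta$ start at zero with velocity $x$ on $[0,\tau]$ and $x'$ on $[\tau,1]$. Let $\xi(r)$ be the decreasing rearrangement of $\zeta(r)$. The two paths have the same endpoint $z$, and their velocities differ by permutations. By (3.5) they have the same cost.

We claim that $\mathcal P_\kappa[\xi](\tau)\ge\zeta_\kappa(\tau)$. For $j<\kappa$, let $r_j$ be the last time in $[\tau,1]$ at which $\zeta_\kappa\ge\xi_j$, or let $r_j=\tau$ if there is none. These times are nondecreasing in $j$. In the first case $\Delta_j(r_j)=0$: this follows from continuity if $r_j<1$, and from $\zeta_\kappa(1)=\xi_\kappa(1)$ if $r_j=1$. The indices in the second case form an initial segment $j<i$. The expression in (3.1) then equals $\xi_i(\tau)\ge\zeta_\kappa(\tau)$, as claimed.

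Reversing signs and indices gives $\mathcal Q_\mu[\xi](\tau)\ge-\zeta_\mu(\tau)$. Therefore

$$\Gamma(p)\ge\tau\big[\langle q+p\beta,x\rangle-I(x)\big]+(1-\tau)\big[\langle q,x'\rangle-I(x')\big]=\tau L(q+p\beta)+(1-\tau)L(q).$$

This is the right side of (5.5). ∎

In two dimensions there is a single constraint, that of Tang and Boozer. Let

$$\ell(q)=L(q\epsilon_1)=\lim_{t\to\infty}t^{-1}\log\mathbb E|M_tv|^q$$

be the usual moment Lyapunov exponent.

**Corollary 4.** *For every randomly stirred flow on a surface,*

$$\Gamma(p)=\begin{cases}\ell(-p),&0<p\le2/5,\\[2pt] \ell(3p/2-1),&2/5\le p<2 .\end{cases}\tag{5.6}$$

*The moment $\mathbb E|C|^p$ decays exponentially if and only if $p<2/3$. The mean $\mathbb E|C|$ grows at the rate $\ell(1/2)>\lambda_1/2$.*

*Proof.* By (3.4), $\ell$ is symmetric about $-1$. It is strictly convex and vanishes at $-2$ and $0$. Formula (5.5) becomes $\min_{m\ge0}\max\{\ell(m-p),\ell(m-4p)\}$. The larger of the distances of the two arguments from $-1$ is $|1+m-5p/2|+3p/2$. It is least at $m=\max(0,5p/2-1)$, which gives (5.6). Growth for $p\ge2$ follows from Hölder's inequality. ∎

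The constraint used in applications is the sum

$$\sum_{\kappa<n}C_{\kappa n\kappa}=\operatorname{div}\hat e_n-\hat e_n\cdot\nabla\log\Lambda_n . \tag{5.7}$$

**Corollary 5.** *In every dimension, each $C_{\kappa n\kappa}$, and hence (5.7), converges exponentially in $L^p$ for $p<n/(n+1)$. In three dimensions $C_{131}$ does so for $p<6/5$.*

*Proof.* All these constraints have $\chi<0$. Since $\mathcal P_\kappa-\xi_\kappa(1)$ is nondecreasing in $\kappa$, it suffices for the first claim to take $\kappa=n-1$.

Put $p=n/(n+1)$ and $m=(2p-1)(\epsilon_{n-1}-\epsilon_n)$. The second argument in (5.5) is $\epsilon_n-\epsilon_{n-1}$, a zero of $L$. The first is $q_*/(n+1)$, where $q_*=(n-1)\epsilon_{n-1}+\epsilon_n$. Modulo $(1,\dots,1)$, $q_*$ equals $\pi\rho-\rho$ for a cyclic shift $\pi$ of the first $n-1$ entries. So $L(q_*)=0$, and convexity gives $\Gamma(p)\le0$.

For $C_{131}$, take $p=6/5$ and $m=(2,1,-3)/5$. After adding $\rho$, the two arguments are $\pm(1,-1/5,-4/5)$ modulo $(1,1,1)$. Both lie in the convex hull of the permutations of $\rho=(1,0,-1)$, so again $\Gamma(p)\le0$. In both cases we conclude by (5.4). ∎

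### 5.3 Type II Constraints

For Type II the exact rate is (5.1). In three dimensions there is one such constraint, $C_{123}=\pm\hat e_1\cdot\operatorname{curl}\hat e_1$. Unlike the two-dimensional constraint, it always survives averaging.

**Corollary 6.** *For every randomly stirred flow in three dimensions, $C_{123}$ converges exponentially in $L^p$ for $p<6/5$, and in particular in the mean.*

*Proof.* Let $\xi$ be ordered and of finite cost, so that its components sum to zero. Let $r_2$ be the optimal stepping time in $\mathcal Q_2$. The integral forms of (3.1) give

$$W[\xi]\le-2\xi_1(1)+\int_s^{r_2}\dot\xi_3\,dr+\int_{r_2}^1\dot\xi_2\,dr-\int_s^1\big(\dot\xi_1+\min_\sigma\dot\xi_\sigma\big)\,dr$$

for the optimal $s$. Since $3\xi_1=2\Delta_1+\Delta_2$ and the gaps are nonnegative, $-2\xi_1(1)\le-\tfrac23\int_{r_2}^1\dot\Delta_2\,dr$. Thus $W\le\int_s^1\phi(\dot\xi)\,dr$, where

$$\phi(x)=x_3+\tfrac13(x_2-x_3)_+-x_1-\min_\sigma x_\sigma .$$

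Let $\psi(x)=\sum_{i<j}(x_j-x_i)_+$. Both $\phi$ and $\psi$ are linear on each of the six sectors of the plane $\sum x_\sigma=0$ in which the order of the components is fixed. Their values on the edges of these sectors are:

| $x$ | $(2,-1,-1)$ | $(-1,2,-1)$ | $(-1,-1,2)$ | $(1,1,-2)$ | $(1,-2,1)$ | $(-2,1,1)$ |
|---|---|---|---|---|---|---|
| $\phi$ | $-2$ | $2$ | $4$ | $0$ | $2$ | $5$ |
| $\psi$ | $0$ | $3$ | $6$ | $0$ | $3$ | $6$ |

Hence $\tfrac65\phi\le\psi\le I$ by (3.5), and $\Gamma(6/5)\le0$. Since $\chi=\max\{2(\lambda_2-\lambda_1),-2\lambda_1\}<0$, (5.4) applies. ∎

Table 1 collects the ranges that hold for all randomly stirred flows.

**Table 1.** Moment orders for which exponential convergence is proved.

| Dimension | Constraint | Range |
|---|---|---|
| $2$ | Type I | exactly $p<2/3$ |
| $3$ | Type I, $C_{232}$ | at least $p<3/4$ |
| $3$ | Type I, $C_{131}$ | at least $p<6/5$ |
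| $3$ | Type II | at least $p<6/5$ |
| $n$ | divergence constraint (5.7) | at least $p<n/(n+1)$ |

## 6 Curvature

The number $2/3$ has appeared before in a related problem. Ishihara and Kaneda [16] found it as the critical moment of the curvature of a material line in a two-dimensional white-noise flow. Schekochihin, Cowley, Maron and Malyshkin [17] derived the corresponding power-law tail.

The connexion is that, in two dimensions, $|C|$ equals $\Lambda_2$ times the curvature of the image under $\varphi^t$ of an integral curve of $\hat e_1$ [6]. Corollary 4 is not a consequence of those results, however. The curve is selected by the whole history of the flow, and the factor $\Lambda_2$ is exponentially small on typical trajectories. One might expect this factor to raise the threshold.

The proof of Theorem 3 shows why it does not. For $p>2/5$, the optimal history has $\tau=1/2$ and $z=0$. A fluid element is stretched for half of the time and then brought back to a nearly round shape. Its Jacobian returns to subexponential size, but the Hessian accumulated at maximal stretching remains. On such a history $\Lambda_2$ gives no exponential gain. No estimate involving only the final coefficients of expansion can detect this effect.

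Relative to [6,7], the present treatment gives the following:

1. an inequality with uniform constants on every trajectory, for maps as well as flows;
2. convergence of the constraints as fields, in $L^p$;
3. matching upper and lower rates for every constraint in every dimension;
4. the moment order at which convergence is lost.

The rate (4.6) on typical trajectories is due to [6], and appears here as the slope of $\Gamma$ at zero.

## 7 Discussion

The residual of a differential constraint is governed by the history of the FTLEs through the functional (4.5). In randomly stirred flows, balancing this functional against the probability of the history gives the exact moment rates. The permutation symmetry of the moment exponents then produces ranges of convergence that do not depend on the metric or on the details of the stirring.

This matters when a constraint is used to discard a term from an equation. In two dimensions the term is negligible outside a set of exponentially small area, but its mean absolute value is exponentially large. An argument that discards it under an integral therefore needs a weight, a cut-off or a further cancellation. In three dimensions, the Type II residual and $C_{131}$ do tend to zero in $L^1$.

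Some questions remain open. Theorem 1 is deterministic, but the exact rates rely on (R1)–(R3), and we have not established them for a fixed steady or time-periodic flow. The decay statements hold in almost every realisation, whereas the growth statements are proved only for the ensemble average. Finally, above two dimensions the ranges in Table 1 are sufficient conditions. The precise range below $p=2$ is determined by the sign of $\Gamma$, and may depend on the flow.

## Appendix A. Auxiliary Facts

### A.1 Absence of Cancellation

Let $u$ be a random variable. Suppose no nontrivial real linear combination of $\phi_1(u),\dots,\phi_m(u)$ vanishes with positive probability. Then there is $c'>0$ such that, for all vectors $b_i$ in a Euclidean space,

$$\Big|\sum_i\phi_i(u)b_i\Big|\ge c'\max_i|b_i|\quad\text{with probability at least }7/8 .$$

Projecting on the largest $b_i$ reduces the claim to scalars with $\max|b_i|=1$. If it failed, there would be a convergent sequence of such coefficient vectors for which the sum is below $1/l$ in modulus with probability at least $1/8$, for $l=1,2,\dots$. By Fatou's lemma, the limiting combination would vanish with probability at least $1/8$, a contradiction.

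The hypothesis holds for linearly independent analytic functions on a connected domain when $u$ has a density. In particular it holds for monomials on a cube.

### A.2 Nearly Equal Singular Values

Let $M\in SL_n(\mathbb R)$ and $\Omega=\{A\in SL_n(\mathbb R):\|A^{\pm1}\|\le K\}$. We show that the set of $X\in\Omega M$ with $H_j(X)-H_{j+1}(X)<\eta$ has Haar measure $\lesssim\eta^2$, uniformly in $M$. By (R2), this gives the integrability used in (5.2).

In the coordinates $X=Ue^HV^T$, Haar measure is $\prod_{i<j}\sinh(H_i-H_j)\,dH\,dU\,dV$ [12, Ch. I, §5]. Let $\mathcal V$ be the set of all $V$ that occur for $X\in\Omega M$. Let $\mathcal H$ be the set of ordered $H$ within a fixed distance of $H(M)$. Take this distance to be at least one, and large enough to include all $H$ that occur.

The product set $\mathcal S=\{Ue^HV^T:H\in\mathcal H,\ V\in\mathcal V\}$ contains $\Omega M$. Each of its elements differs from an element of $\Omega M$ by a bounded left factor. Hence $\mathcal S$ has bounded Haar measure.

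On $\mathcal H$, the density of $H$ is comparable to a constant multiple of $\prod_{i<j}\min(1,H_i-H_j)$. The integral of this product over $\mathcal H$ is bounded below, while its integral over the part where a given gap is below $\eta$ is $\lesssim\eta^2$. This proves the claim.

### A.3 Examples of Random Stirring

By compactness, there are smooth divergence-free fields $X_1,\dots,X_m$ whose 2-jets span those of all divergence-free fields at every point of $\mathcal U$. Let $f$ be the time-one map of $\sum\zeta_iX_i$, with $\zeta$ uniform in a small ball.

The map $\zeta\mapsto(f(x),A,B)$ is a submersion, uniformly in $x$. Its image law therefore has a bounded density, which is bounded below near the jet of the identity.

The space of triples $(f(x),A,B)$ is connected. Composing a sufficiently large fixed number of independent copies of $f$ thus extends the lower bound to the compact set in (R3). The upper bound (R2) persists, by conditioning on all but the last copy and using the invariance of Haar measure. Taking this composition as one time step gives a randomly stirred flow.
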